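\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{{\cal V}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cB}{{\cal B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Distribution of the Injected Power in Liquid Crystal Electroconvection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power $P$ absorbed by an electroconvecting nematic fluctuates strongly. This has been interpreted by combining a Gaussian distribution with the Gallavotti--Cohen theorem at an effective temperature. Here the distribution is studied without either assumption, in the standard model with thermal noise, inertia and ac driving, truncated at any number of modes. We prove upper and lower bounds on the probability density that hold at finite times and do not depend on the truncation. We also find the rate function explicitly. It vanishes between the Ohmic power $P_0$ of the quiescent layer and the mean convective power, and for $|P|\le P_0$ it is exactly the Johnson--Nyquist parabola of the quiescent layer, however chaotic the flow. For the published data, the temperature in the fluctuation ratio is confined to within about ten percent of the ambient one, whereas the Gaussian argument requires $10^7$ times that value.
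\end{abstract}
\maketitle

The noise of a resistor is fixed by its conductance $G_0$ and its temperature $T$. Driven at an rms voltage $V$, it absorbs the mean power $P_0=G_0V^2$, and the power $P$ averaged over a time $\tau$ is Gaussian with variance $2kTP_0/\tau$. Very rarely $P$ is negative, and the resistor feeds the generator.

We ask what becomes of this law when the conductor is unstable. A nematic layer convects above a threshold voltage and soon turns chaotic. Goldburg, Goldschmidt and Kellay (GGK) \cite{GGK} measured relative power fluctuations $\sigma_P/\av P\simeq10^{-3}$ in this state. Negative power was out of reach. They supposed that the density $\pi_\tau(P)$ remains Gaussian at negative $P$ and obeys the Gallavotti--Cohen relation \cite{GC} at a temperature $T_{ss}$ of the rolls, which gives
\begin{equation}
\frac{\pi_\tau(P)}{\pi_\tau(-P)}=e^{\tau P/kT_{ss}},\qquad
\frac{\sigma_P}{\av P}=\sqrt{\frac{2kT_{ss}}{\av P\,\tau}} .
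\label{ggk}
\end{equation}
Their data then require $T_{ss}\sim10^7\,T$. Such temperatures have been proposed, with reservations, for other dissipative systems \cite{AFMP}. Later experiments on electroconvection found departures from a Gaussian \cite{TKG}, but only at positive power.

General theory has not supplied the distribution. For Langevin dynamics the fluctuation theorem holds at the bath temperature \cite{FT}, up to boundary terms \cite{boundary}, but it is only a symmetry. The parabolic bound behind the thermodynamic uncertainty relation \cite{TUR}, and its version for periodic driving \cite{periodic}, limit rare probabilities from below and at long times. Limits from above have been obtained from the first two moments \cite{MK}, or from the spectral gap of a time-independent process \cite{BS,BG}. In Ref.~\cite{BG} the exponent for negative entropy production is at most $\tau$ times that gap. For weak noise and steady forcing, the rate function solves a variational problem over paths \cite{Kurchan07,BDG,BGL}. To our knowledge this problem has not been solved for a convecting fluid.

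We show that for electroconvection the answer is explicit. With $\beta=1/kT$, the density behaves as $\exp[-\beta\tau I(P)]$ for $|P|$ up to the mean convective power, where
\begin{equation}
I(P)=\max_{0\le\lambda\le1}\,[\lambda(1-\lambda)P_0-\lambda P]=
\begin{cases}
|P|, & P\le -P_0,\\
(P-P_0)^2/4P_0, & |P|\le P_0,\\
0, & P\ge P_0 .
\end{cases}
\label{I}
\end{equation}
Here $P_0=G_0V^2$, and $G_0$ is the conductance measured \emph{below} threshold. The chaotic fluctuations occupy the flat part of $I$ and stop at an edge at $P_0$, so their width says nothing about negative power. Several ingredients have precedents. A uniform optimal profile gives a parabola in driven lattice gases \cite{BD}, and entropy production in overdamped steady states is Gaussian after a random change of time \cite{Pigolotti}. Flat pieces and time-reversed orbits appear in Refs.~\cite{BDG,Kurchan07}. What is added here is a pair of pointwise bounds at finite time, valid with inertia and ac driving, and a proof that the upper one has the exact exponent for the nematic layer.

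The argument applies to a class of two-terminal systems, which we describe first. The voltage is $\cV(t)=\sqrt2V\sin2\pi ft$, and $\tau$ is a whole number of periods. The state is $x\in\mathbb R^N$, with free energy $H(x,\cV)$, and $Q$ is the charge carried across the sample. Write $X=(x,Q)$ and $\cH=H-\cV Q$, and let $\hat e$ be the unit vector along $Q$. The It\^o equation of motion and the work delivered by the generator are
\begin{align}
dX&=(-\Gamma\nabla\cH+kT\,{\rm div}\,\Gamma)\,dt+\sqrt{2kT}\,M^{1/2}dB,\label{sde}\\
W&=P\tau=\int_0^\tau(\cV\,dQ+\partial_tH\,dt).\label{work}
\end{align}
Here $B$ is a Brownian motion, $\partial_tH=\dot\cV\,\partial_\cV H$, and $({\rm div}\,\Gamma)_a=\sum_b\partial_b\Gamma_{ab}$. The matrix $\Gamma(x)=M+J$ has a symmetric, dissipative part $M$ and an antisymmetric, reversible part $J$. The terminal current is $dQ/dt-d(\partial_\cV H)/dt$, so an integration by parts identifies Eq.~(\ref{work}) with the integral of voltage times current.

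We assume that $H$ and $\Gamma$ are smooth, with derivatives of polynomial growth, and that $H$ grows at least quadratically in $x$. The matrix $M$ is bounded, its $x$ block is uniformly positive definite, and solutions do not explode. The physical conditions are three:

(A) $M(x)\ge G_0\,\hat e\hat e^{\sf T}$ for all $x$, with $G_0>0$. No frozen configuration conducts less than $G_0$.

(B) $\nabla_xH(0,\cV)=0$ for all $\cV$, and $\Gamma(0)\hat e=G_0\hat e$. The state $x=0$ is a solution, possibly unstable, with conductance $G_0$.

(C) A diagonal matrix of signs $\theta$, with $\theta\hat e=\hat e$, leaves $H$ invariant and satisfies $\theta\Gamma(x)\theta=\Gamma(\theta x)^{\sf T}$. This is time reversal.

To state the results, let $p_0$ be the density of $x$ at the start of the record, and put
\[
\mu=\frac{e^{-\beta H(x,0)}}{Z},\qquad K=kT\ln\sup\frac{p_0}{\mu},\qquad \cN=\Big(\frac{\beta\tau}{4\pi P_0}\Big)^{1/2}.
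\]
The energy $K$ measures what is stored at the start, and it vanishes for a start from equilibrium.

(a) \emph{Under (A), the quantity $\sigma_c^2=\sigma_P^2-2kTP_0/\tau$ is nonnegative, and for all $T$, $\tau$ and $P$}
\begin{equation}
\exp\Big[-\beta\tau\,\frac{(P-\av P)^2+\sigma_c^2}{4P_0}\Big]\le\frac{\pi_\tau(P)}{\cN}\le\exp\big[-\beta\tau I(P+K/\tau)\big].
\label{a}
\end{equation}
\emph{If $W$ is replaced by $T$ times the total entropy production, the same holds with $K=0$ for every $p_0$.} For a resistor both bounds are equalities on $|P|\le P_0$.

(b) \emph{Assume (A)--(C), and let $x(0)$ lie in a fixed bounded set $\cB$ with probability at least $1/2$. Let $P_1\ge P_0$ be such that some bounded solution of the noise-free equation absorbs work at least $P_1m/f-{\rm const}$ in its first $m$ periods, for all $m$. Then, for $|P|\le P_1$ and $T$ below a fixed value,}
\begin{equation}
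\pi_\tau(P)/\cN\ge\exp[-\beta\tau I(P)-C_1\beta-C_2\tau],
\label{b}
\end{equation}
\emph{where $C_1$ and $C_2$ do not depend on $T$, $\tau$ or $P$.} The choice $P_1=P_0$ is always allowed. So is any $P_1$ between $P_0$ and the long-time mean power of a bounded convecting solution, chaotic or not, that mean itself excluded.

(c) \emph{Let the record begin in a periodic steady state, or at least one period after the voltage is switched on. Keep only records that start in $\cB$, again of probability at least $1/2$. Then, as $T\to0$,}
\begin{equation}
K\le\sup_{\cB}H(x,0)-\min H(x,0)+o(1).
\label{c}
\end{equation}

Since $|I'|\le1$, the three statements together give, for such records and $|P|\le P_1$,
\begin{equation}
\ln\frac{\pi_\tau(P)}{\cN}=-\beta\tau I(P)+O(\beta+\tau),\qquad
\ln\frac{\pi_\tau(P)}{\pi_\tau(-P)}=\beta\tau P+O(\beta+\tau).
\label{main}
\end{equation}
The error, divided by $\beta\tau$, is $O(1/\tau+kT)$. The limits of long time and weak noise may therefore be taken jointly, at any relative rate.

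We now check that the standard model of electroconvection \cite{BZK} belongs to this class. The layer fills $0<z<d$ and has lateral period $L$. Thermal noise requires a short-distance cutoff, so we choose finite orthonormal families of smooth fields vanishing on the plates: scalars $\chi_i$, vectors $\boldsymbol\eta_j$, and solenoidal vectors ${\bf w}_j$. The charge density, director and velocity are
\[
\rho=\sum q_i\chi_i,\qquad {\bf n}={\bf n}_0+\sum n_j\boldsymbol\eta_j,\qquad {\bf u}=\sum u_j{\bf w}_j,
\]
with ${\bf n}_0$ a unit vector parallel to the plates, and $x=(q,n,u)$. The elastic energy $F$ is the Frank energy plus a penalty proportional to $\int(|{\bf n}|^2-1)^2$.

Material tensors are written with $S=2{\bf nn}/(1+|{\bf n}|^4)$, which equals ${\bf nn}$ for a unit director and obeys $0\le S\le1$. The conductivity is $\sigma=\sigma_\perp+\sigma_aS$, with $\sigma_\perp,\sigma_a>0$ as in the MBBA used by GGK. The permittivity $\epsilon=\epsilon_\perp+\epsilon_aS$ and the viscosity $\nu(S)$, which acts on the strain rate, are smooth and uniformly positive. With mass density $\rho_m$ and $\chi_0=1-z/d$,
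\[
H=\frac{\rho_m}2\int|{\bf u}|^2+F+\max_{\psi\in{\rm span}\{\chi_i\}}\int\Big(\rho\psi-\frac12\nabla\phi\cdot\epsilon\nabla\phi\Big),\qquad\phi=\psi+\cV\chi_0 .
\]
The maximizer solves Gauss's law.

To a vector $a=(a^q,a^n,a^u,a^Q)$ associate the fields
\[
\phi_a=\sum a^q_i\chi_i-a^Q\chi_0,\qquad{\bf h}_a=\sum a_j^n\boldsymbol\eta_j,\qquad{\bf u}_a=\sum a^u_j{\bf w}_j/\rho_m .
\]
For $a=\nabla\cH$ these are the potential, the projection of $\delta H/\delta{\bf n}$, and the velocity. Define
\begin{align*}
a\cdot Mb&=\int\big(\nabla\phi_a\cdot\sigma\nabla\phi_b+{\bf h}_a\cdot{\bf h}_b/\gamma_1+\nabla{\bf u}_a:\nu:\nabla{\bf u}_b\big),\\
a\cdot Jb&=\Lambda(b,a)-\Lambda(a,b)+\rho_m\int{\bf u}_a\cdot({\bf u}\cdot\nabla){\bf u}_b,\\
\Lambda(a,b)&=\int\Big(\rho\,{\bf u}_b\cdot\nabla\phi_a+{\bf h}_a\cdot\big[-({\bf u}_b\cdot\nabla){\bf n}+\Omega_b{\bf n}+\xi(1-S)D_b{\bf n}\big]\Big).
\end{align*}
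Here $\Omega_b$ and $D_b$ are the rotation and strain rates of ${\bf u}_b$, $\gamma_1$ is the rotational viscosity, and $\xi$ is the flow-alignment parameter. Then $\dot X=-\Gamma\nabla\cH$ is the Galerkin form of charge conservation, the director equation, and the momentum equation with Coulomb and Ericksen--Leslie forces. Its last component is $\dot Q=d^{-1}\int(-\sigma\nabla\phi+\rho{\bf u})_z$.

Because $\phi_a$ changes by $a^Q$ across the gap, the Schwarz inequality gives
\[
a\cdot Ma\ge\sigma_\perp\int(\partial_z\phi_a)^2\ge G_0\,(a^Q)^2,\qquad G_0=\sigma_\perp L^2/d .
\]
This is (A). At $x=0$ we have $\rho=\psi=0$ and $\sigma\hat{\bf z}=\sigma_\perp\hat{\bf z}$, so $M\hat e=G_0\hat e$ and $J\hat e=0$. The elastic and dielectric torques also vanish there, the latter because $S_{zz}$ is quadratic in $n_z$. This is (B). Reversal of $u$ gives (C).

To exclude explosion, note that $H\ge c(|q|^2+|n|^4+|u|^2)-C$, and apply It\^o's formula to $H$. The terms containing $M\nabla\cH$ are bounded above, by completing the square. The $J$ term is proportional to $\cV\int\rho u_z$. The vector ${\rm div}\,\Gamma$ is bounded and has only $u$ components. Finally, $\partial_tH$ and the Hessian of $H$ are $O(1+|q|^2+|n|^2)$. The drift of $H$ is thus at most $C'(H+C')$, and Khasminskii's criterion \cite{tools} applies.

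We turn to the proof of (a). By (A), the matrix $M^c=M-G_0\hat e\hat e^{\sf T}$ is nonnegative. Put $\Gamma^c=M^c+J$, and let $(x,Q_c)$ solve Eq.~(\ref{sde}) with $\Gamma^c$ and $M^c$. No coefficient depends on $Q$. We therefore recover the drift and covariance of the original process by setting
\[
dQ=dQ_c+G_0\cV\,dt+\sqrt{2kTG_0}\,dB',
\]
with an independent Brownian motion $B'$. Hence $W=W_J+W_c$, where $W_c$ is Eq.~(\ref{work}) with $Q_c$ in place of $Q$. The part $W_J$ is Gaussian, with mean $P_0\tau$ and variance $2kTP_0\tau$, and is independent of $W_c$ and of the whole path of $x$. It follows that $\sigma_c^2={\rm Var}(W_c)/\tau^2$ and
\begin{equation}
\frac{\pi_\tau(P)}{\cN}=\Big\langle\exp\Big[-\beta\,\frac{(P\tau-P_0\tau-W_c)^2}{4P_0\tau}\Big]\Big\rangle .
\label{conv}
\end{equation}
Jensen's inequality gives the left side of Eq.~(\ref{a}).

For the right side we need a Jarzynski-type inequality \cite{Jarzynski} for $W_c$ alone. For any function $g\ge0$ and a start from $\mu$,
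\begin{equation}
\av{e^{-\beta W_c}g(x(\tau))}_\mu\le\int g\,\mu\,dx .
\label{jar}
\end{equation}
The generator of $(x,Q_c)$ is $kTe^{\beta\cH}\partial_b\,e^{-\beta\cH}\Gamma^c_{ab}\partial_a$, with each derivative acting on everything to its right. Conjugating by $e^{-\beta\cV Q}$ and including the second term of Eq.~(\ref{work}) gives the weighted generator
\[
{\cal L}g=kTe^{\beta H}\partial_j\big[e^{-\beta H}(\Gamma^c_{ij}\partial_ig-\beta\cV\,\Gamma^c_{Qj}\,g)\big]-\beta(\partial_tH)g,
\]
where $i$ and $j$ run over the components of $x$.

Take $g$ smooth with compact support. In a large ball, solve $\partial_tg_t+{\cal L}g_t=0$ with $g_\tau=g$ and zero boundary values. By the Feynman--Kac formula, $g_0(x)$ is the average in Eq.~(\ref{jar}) over paths that start at $x$ and stay in the ball. Since $g_t\ge0$, its derivative along the outward normal $\hat r$ is nonpositive, and the divergence theorem gives
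\[
\frac d{dt}\int g_t\,e^{-\beta H}dx=-kT\oint e^{-\beta H}(\hat r\cdot M\hat r)\,\partial_rg_t\ge0 .
\]
Integrate from $0$ to $\tau$, where $\cV$ vanishes, and let the radius grow. This proves Eq.~(\ref{jar}) for such $g$, and so for all $g\ge0$.

Taking $g=1$ and using $p_0\le e^{\beta K}\mu$, we get $\av{e^{-\beta W_c}}\le e^{\beta K}$. By concavity, $\av{e^{-\lambda\beta W_c}}\le e^{\lambda\beta K}$ for $0\le\lambda\le1$. A parabola lies below its tangents, so
\[
-(s-P_0\tau)^2/4P_0\tau\le\lambda s-\lambda(1-\lambda)P_0\tau .
\]
Insert $s=P\tau-W_c$ in Eq.~(\ref{conv}) and optimize over $\lambda$. This gives the right side of Eq.~(\ref{a}).

For the total entropy production one adds to $W_c$ the term $kT\ln(p_0/\mu)(x(0))-kT\ln(p_\tau/\mu)(x(\tau))$, where $p_\tau$ is the final density. The sum is still independent of $W_J$. By Eq.~(\ref{jar}) with $g=p_\tau/\mu$, its exponential average is at most $1$. The same steps then apply with $K=0$, and (a) is proved.

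The proof of (b) rests on the fact that holding the system near an unstable orbit has a cost in probability that stays finite as $T\to0$. Fix $x(0)\in\cB$. Consider a continuous, piecewise smooth reference path that starts there and obeys
\[
\dot X^*=-\Gamma^c\nabla\cH+M^ca^*(t),
\]
with $x^*$ and $a^*$ bounded independently of $\tau$. Let $W^*$ be the value of Eq.~(\ref{work}) along it, and let $A^*=\frac14\int a^*\cdot M^ca^*dt$. We claim that for bounded $P$, given $x(0)$,
\begin{equation}
\ln\frac{\pi_\tau(P)}{\cN}\ge-\beta A^*-\beta\,\frac{(P\tau-P_0\tau-W^*)^2}{4P_0\tau}-O(\tau).
\label{track}
\end{equation}

To prove the claim, add to the equation for $(x,Q_c)$ the drift $M^c(x)a$, with $a=a^*+(\alpha,0)$. Since the $x$ block of $M^c$ is uniformly invertible, we can choose $\alpha(x,t)$ so that $y=x-x^*$ has drift exactly $-fy$. Then $\alpha=\alpha_0+kT\alpha_1$, where $\alpha_0$ vanishes at $x=x^*(t)$, and both terms and their $x$ derivatives grow at most polynomially.

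Denote averages over this controlled process by $\tilde{\mathbb E}$. We have $y(0)=0$, so $\tilde{\mathbb E}y=0$ at all times. As $M$ is bounded, It\^o's formula gives
\[
\frac d{dt}\tilde{\mathbb E}|y|^{2j}\le-2jf\,\tilde{\mathbb E}|y|^{2j}+c_j\,kT\,\tilde{\mathbb E}|y|^{2j-2}.
\]
By induction, $\tilde{\mathbb E}|y|^{2j}=O((kT)^j)$ uniformly in time. For any $\Phi(x,t)$ whose first two $x$ derivatives grow polynomially, uniformly in $t$, Taylor's formula then shows that $\Phi(x,t)-\Phi(x^*,t)$ has mean $O(kT)$ and mean square $O(kT)$.

By Girsanov's theorem \cite{tools}, the relative entropy of the controlled process with respect to the original one is
\[
{\cal D}=\frac\beta4\,\tilde{\mathbb E}\int_0^\tau a\cdot M^ca\,dt=\beta A^*+O(\tau).
\]
Likewise, $W_c$ is the time integral of such a function $\Phi$, plus a drift of mean square $O((kT\tau)^2)$ and a martingale of variance $O(kT\tau)$. Therefore
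\[
\tilde{\mathbb E}(W_c-W^*)=O(kT\tau),\qquad\tilde{\mathbb E}(W_c-W^*)^2=O(kT\tau^2).
\]
Now apply Jensen's inequality in the form $\ln\av{e^Y}\ge\tilde{\mathbb E}Y-{\cal D}$ to Eq.~(\ref{conv}). Since $P\tau-P_0\tau-W^*=O(\tau)$, expanding the square gives Eq.~(\ref{track}).

It remains to choose the path. Two points of a bounded set can be joined along a straight line in $x$, in a period or a half period, with bounded $a^*$. Each such link adds $O(1)$ to $A^*$ and $W^*$. By (B), resting at $x=0$ for whole periods requires $a^*=0$ and adds nothing to either.

For $|P|\le P_0$, we link $x(0)$ to $0$ and rest. Then $A^*$ and $W^*$ are $O(1)$, and Eq.~(\ref{track}) gives the parabola in Eq.~(\ref{I}). The same path suffices for all $|P|\le P_1$ when $f\tau=1$.

For $P_0\le|P|\le P_1$ and $f\tau\ge2$, let $\bar X(t)$ be the bounded solution in (b), with $\bar Q$ counting only $Q_c$. Let $E_m$ be its value of $W_c$ after $m$ periods. We have $E_0=0$, the increments of $E_m$ are bounded, and $E_m\ge(P_1-P_0)m/f-{\rm const}$. Hence some $m\le f\tau-2$ satisfies
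\[
E_m=(|P|-P_0)\tau+O(1).
\]
If $P>0$, we link to $\bar x(0)$, follow $\bar X$ for $m$ periods with $a^*=0$, link to $0$, and rest. Then $A^*=O(1)$ and $W^*=E_m+O(1)$. The right side of Eq.~(\ref{track}) is $-O(\beta+\tau)$, in agreement with $I=0$.

If $P<0$, we follow instead $\theta\bar X(t_0-t)$ for $1/2f\le t\le t_0=(m+\frac12)/f$, with a link of half a period at each end. Since $\cV(t_0-t)=\cV(t)$, condition (C) gives $\dot X^*=(M^c-J)\nabla\cH$ on this segment, that is, $a^*=2\nabla\cH$. The work changes sign under the reversal, so $W^*=-E_m+O(1)$. The energy balance along $\bar X$ is
\[
\frac{dH}{dt}=\cV\dot{\bar Q}+\partial_tH-\nabla\cH\cdot M^c\nabla\cH ,
\]
and it gives $A^*=E_m+O(1)$. The first two terms of Eq.~(\ref{track}) are then $-\beta(|P|-P_0)\tau$ and $-\beta P_0\tau$, up to $O(\beta)$. Their sum is $-\beta\tau|P|$, as required. All the estimates are uniform over $x(0)\in\cB$, so averaging over the starting point proves (b).

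Statement (c) follows from the Fokker--Planck equation for the density $p$ of $x$. Near a point of $\cB$, and just before the record begins, measure both $x$ and $t$ in units proportional to $kT$. The equation is then uniformly parabolic, with coefficients bounded independently of $T$. By the local boundedness theorem \cite{Moser}, a nonnegative solution at the top center of a unit space-time cylinder is at most a constant times its integral over the cylinder. As $p$ has unit mass, this gives $p\le C\beta^N$ on $\cB$. Conditioning on $\cB$ at most doubles $p$. Also $Z\le Ce^{-\beta\min H}$ at low temperature. Equation (\ref{c}) follows, with a remainder of order $kT\ln\beta$.

We can now return to the experiment. Equation (\ref{a}) contains no unknown constant other than $K$, and it does not depend on the number of modes. Let $T_{ss}$ be defined by the first of Eqs.~(\ref{ggk}) at $P=\av P$. Applying Eq.~(\ref{a}) at $\pm\av P$, with $I(P)\ge\max(0,-P)$, we obtain
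\begin{equation}
1-\frac K{\av P\tau}-\frac{\sigma_P^2}{4P_0\av P}\le\frac T{T_{ss}}\le\frac{\av P}{P_0}+\frac{\sigma_P^2}{4P_0\av P}.
\label{temp}
\end{equation}

For their cell with $L=4$ mm and $d=50\,\mu$m, GGK report $G_0=6.6\times10^{-9}\,\Omega^{-1}$ and $\tau=0.1$ s. At $V=10$ V this gives $P_0=6.6\times10^{-7}$ W, against a measured $\av P\simeq7\times10^{-7}$ W. We take these rounded figures at face value, treat the lock-in output as a plain time average, and neglect the small series resistor. The energy $K$ was not measured. Guided by Eq.~(\ref{c}), we estimate it by the peak electrostatic energy $\epsilon_\perp L^2V^2/d$. For $\epsilon_\perp\simeq5\epsilon_0$ this is $1.4\times10^{-9}$ J, or two percent of $P_0\tau$. At $T=300$ K, Eqs.~(\ref{a}) and (\ref{temp}) then give
\[
3.8\times10^{12}\lesssim-\ln\frac{\pi_\tau(0)}{\cN}\lesssim4.5\times10^{12},\qquad
0.98\lesssim\frac T{T_{ss}}\lesssim1.06 .
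\]
The Gaussian extrapolation puts the first exponent near $5\times10^5$ and $T/T_{ss}$ near $10^{-7}$. The discrepancy would survive a tenfold increase in $K$. Smaller samples would not make negative power observable: for $L=d$ and a single period at threshold, $P_0\tau/4kT$ is still of order $10^7$.

The edge at $P_0$, on the other hand, can be tested. By Eq.~(\ref{a}), the averaged power cannot fall below $P_0-K/\tau$ by more than a few Johnson widths, however large the chaotic fluctuations are. In particular, convection in this model can only raise the long-time conductance. An increase is what is seen in Ref.~\cite{GGK}, and what is measured and computed near onset in Ref.~\cite{GGP}.

The second of Eqs.~(\ref{ggk}) is replaced by the exact decomposition $\sigma_P^2=2kTP_0/\tau+\sigma_c^2$. We have not calculated the chaotic part $\sigma_c$, nor the tail above $P_1$. The constants in Eq.~(\ref{b}), unlike the bounds (\ref{a}), depend on the truncation. The model also treats conduction as Ohmic, and so omits ionic depletion.

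In summary, the power absorbed by a planar nematic layer is the sum of an independent Johnson--Nyquist part and a convective remainder. This bounds its probability density on both sides at finite times, and the upper bound has the exact exponent up to the mean convective power. The layer is most likely to return energy by ceasing to convect and fluctuating like a plain resistor, so the density at $P=0$ has the exponent $G_0V^2\tau/4kT$. The fluctuation ratio is governed by the ambient temperature, and the large measured width does not define an effective temperature for it.

\end{document}
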